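\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\F}{\mathbb F}
\newcommand{\fL}{\mathfrak L}
\newcommand{\ord}{\operatorname{ord}}

\title{On the Order of Weakly Nonlocal Hamiltonian Operators\\ and the Length of Their Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a scalar weakly nonlocal Hamiltonian operator of order $N$ with at most $r$ nonlocal terms either becomes local after contact transformations and at most $r$ differentiations of the dependent variable, or satisfies $N\le 6\lfloor r/2\rfloor+11$. The bound is attained for every $r\ge1$. In the second case, for $N\ge7$, the Jacobi identity forces the nonlocal part to contain commuting flows of the orders $3,5,7,\dots$ or of the orders $5,7,11,13,\dots$, up to an order close to $N$. In particular, each of its flows is a symmetry of an equation of order three or five. Trivial compositions of Talati and Turhan are extremal for the first sequence of orders, and operators obtained from the Sawada--Kotera hierarchy are extremal for the second.

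\medskip\noindent
{\it Key words:} Hamiltonian operators; weakly nonlocal operators; graded Lie algebras

\noindent
{\it Mathematics Subject Classification:} 37K05; 37K10; 17B70
\end{abstract}

\section{Introduction}

A Hamiltonian operator (HO) is a skew-adjoint operator whose Poisson bracket obeys the Jacobi identity. From a compatible pair of HO's $K$, $J$ one obtains the further HO's $(KJ^{-1})^{n}K$~\cite{FF}, which are said to be trivially related to the pair~\cite{ON}. They are usually not differential operators. In the familiar examples they are {\em weakly nonlocal} in the sense of Maltsev and Novikov~\cite{MN}: each is the sum of a differential operator and finitely many terms $WD^{-1}\widetilde W$, where $D$ is the total $x$-derivative.

Local scalar HO's are classified up to contact transformations. The orders up to~5 were settled in a series of works including \cite{Mok,Cooke}. De~Sole, Kac and Wakimoto~\cite{SKW} treated the orders 7 to~13 and conjectured the answer for all higher orders. For weakly nonlocal HO's, structure theorems are available for homogeneous operators of low order \cite{Fer,CFPV} and for the operators generated by a given integrable hierarchy \cite{EOR,MN,Ser}. We know of no earlier result on what nonlocal terms an arbitrary scalar HO of high order can have.

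Talati and Turhan~\cite{TT} found that the 7th-order operator of \cite{SKW} is a trivial composition of $D^3$ and
\[
H_{(5,c(x))}=D^{2}\frac1uD\frac1uD^{2}+c(x)D^{3}+\frac32c'(x)D^{2},\qquad c'''(x)=0,
\]
and that the 5th-order equation attached to it is a symmetry of a 3rd-order one. Composing further, they obtained the HO's
\begin{equation}\label{TTop}
J_{(N,c(x))}=\big(H_{(5,c(x))}D^{-3}\big)^{(N-3)/2}D^{3}
\end{equation}
of all odd orders $N\ge9$, which are in general nonlocal.

Here we consider all scalar weakly nonlocal HO's, without assuming homogeneity, a second HO or an integrable equation. Some of them are local operators written in potential variables. We prove that every other one of order at least~7 contains in its nonlocal part an equation of order 3 or~5, together with commuting flows whose orders are those of the KdV or the Sawada--Kotera hierarchy. This gives the exact maximum of the order for a given number of nonlocal terms. The result is stated in Section~2 and proved in Sections~3--6. The extremal operators, among them \eqref{TTop} with $c(x)=2x$, are given in Section~7.

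\section{The tail and its reduction}

All functions are analytic in $x$, $u$ and finitely many derivatives of $u$, and we work near a generic point. Thus they belong to a differential field $\F$ with constants $\mathbb C$. We write $\ord W$ for the order of the highest derivative of $u$ in $W$, $D_W$ for the Fr\'echet derivative, and $\mathrm{pr}_W$ for the evolutionary vector field of the flow $u_t=W$.

A weakly nonlocal HO of order $N$ with $r$ nonlocal terms is a HO
\begin{equation}\label{H}
H=L+\sum_{a,b=1}^{r}\eta^{ab}W_aD^{-1}W_b,\qquad L=hD^N+\cdots,\quad h\neq0.
\end{equation}
Here $L$ is a skew-adjoint differential operator, so $N$ is odd, $(\eta^{ab})$ is a constant invertible symmetric matrix, and the $W_a$ are linearly independent over $\mathbb C$. As in \cite{MN}, it is part of the definition that the flows $W_a$ commute and preserve $H$. We call their $\mathbb C$-span the {\em tail} of $H$.

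Two kinds of transformations preserve this class. A contact transformation keeps $N$ and $r$, and it keeps the order of each flow of order at least~2. If $L$ and the $W_a$ do not depend on $u$ itself, the {\em differentiation} $v=u'$ takes $H$ to the HO
\begin{equation}\label{diff}
-DHD=(\text{a differential operator of order }N+2)+\sum\eta^{ab}W_a'D^{-1}W_b'.
\end{equation}
If $\ord W\ge2$, the order of $W'$ in $v$ equals $\ord W$; otherwise it is at most~1. Substitutions of this kind are used in \cite{MN,Vod}. We call $H$ {\em reducible} if a sequence of these two kinds of transformations makes it local, and {\em irreducible} otherwise.

\begin{thm}\label{main}
Let $H$ be a scalar weakly nonlocal HO of order $N\ge7$ with $r$ nonlocal terms. If $H$ is reducible, at most $r$ differentiations are needed to make it local. If $H$ is irreducible, then one of the following holds:
\begin{itemize}\itemsep=0pt
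\item[$i)$] the tail contains a flow of order $3$ and a flow of every odd order $m$ with $3\le m\le N-8$, and $N\le 2r+9$;
\item[$ii)$] the tail contains flows of orders $5$ and $7$ and a flow of every order $m$ prime to $6$ with $5\le m\le N-10$, and $N\le 6\lfloor r/2\rfloor+11$.
\end{itemize}
For each $r\ge1$, the largest order of an irreducible HO with at most $r$ nonlocal terms is exactly $6\lfloor r/2\rfloor+11$.
\end{thm}

Call $H$ {\em primitive} if $r\ge1$ and every nonzero flow of the tail has order at least~2. Both kinds of transformations take a primitive operator to a primitive one with the same $r$. Hence primitive operators are irreducible.

\begin{prop}\label{reduce}
Contact transformations and at most $r$ differentiations take $H$ to a local or a primitive HO, of order at least $N$ and with at most $r$ nonlocal terms. Every order $m\ge2$ occurring in the new tail occurs in the tail of $H$.
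\end{prop}

\begin{proof}
A nonzero flow of order at most~1 is a contact vector field, and a contact transformation brings it to $W=1$. If it lies in the tail, it commutes with the $W_a$ and preserves $H$, so the $W_a$ and $L$ do not depend on $u$. In \eqref{diff} the functions $W_a'$ then span a space of dimension $r-1$, which contains the new tail. Repeat this as long as possible.
\end{proof}

The outcome of this procedure is local whenever $H$ is reducible. To see this, let $\mathcal W_1$ be the space of flows of order at most~1 in the tail $\mathcal W$. Both kinds of transformations preserve the rank of the image of $\sum\eta^{ab}W_a\otimes W_b$ in $(\mathcal W/\mathcal W_1)^{\otimes2}$. This rank is zero for a local operator and positive for a primitive one.

It therefore suffices to prove $i)$ or $ii)$ for primitive operators. {\em Until the end of Section~6, $H$ is primitive and $N\ge7$.}

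A flow $W$ of the tail satisfies $\mathrm{pr}_W(H)=D_WH+HD_W^*$. If its order $k$ were even, the right-hand side would have order $N+k$. So $k$ is odd. If $W$ and $\widetilde W$ commute and have the same order $k$, then $[D_W,D_{\widetilde W}]$ has order at most $k$. The vanishing of its coefficient at $D^{2k-1}$ says that the leading coefficients of $D_W$ and $D_{\widetilde W}$ have a constant ratio. We may thus choose the basis so that the numbers $k_a=\ord W_a$ are distinct, odd and at least~3. Put
\[
\epsilon_a=\frac{\partial W_a}{\partial u^{(k_a)}},\qquad W^a=\sum_b\eta^{ab}W_b,\qquad \bar k_a=\ord W^a=\max\{k_b:\eta^{ab}\ne0\}.
\]

\section{The Lie algebra of a Hamiltonian operator}

We write the Jacobi identity with odd variables, including nonlocal ones, as in \cite{KKV,LV}. Let $\mathcal A$ be the exterior algebra over $\F$ with generators $\theta=\theta_0,\theta_1,\theta_2,\dots$ and $\pi^1,\dots,\pi^r$. Set
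\[
D\theta_j=\theta_{j+1},\qquad D\pi^a=W^a\theta,\qquad \omega=L\theta+\sum_aW_a\pi^a.
\]
Let $\delta$ be the odd derivation commuting with $D$ such that
\begin{equation}\label{delta}
\delta x=0,\qquad \delta u=\omega,\qquad
\delta\theta=\frac12\sum_{l\ge0}(-D)^l\frac{\partial(\theta L\theta)}{\partial u^{(l)}}+\sum_aD_{W_a}^*(\theta\pi^a),
\end{equation}
with $\delta\pi^a$ a primitive of $\delta(W^a\theta)$. Here $\omega$ represents the Hamiltonian vector field of a linear functional, and $\delta\theta$ the gradient of the bracket of two such functionals. The Jacobi identity says that the commutator of Hamiltonian vector fields is the Hamiltonian vector field of the bracket. In this notation it reads $\delta\omega=0$.

\begin{prop}\label{square}
The derivation $\delta$ maps $\mathcal A$ to itself and $\delta^2=0$. The terms of $\delta\pi^a$ that contain a $\pi$ are multiples of $\pi^b\theta_j$ with $j<k_b$.
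\end{prop}

\begin{proof}
From $\delta\omega=0$ we get $\sum W_a\delta\pi^a\in\mathcal A$. Since $D\delta\pi^a\in\mathcal A$, also $\sum D^i(W_a)\delta\pi^a\in\mathcal A$ for all $i$. The Wronskian of the $W_a$ is nonzero, so $\delta\pi^a\in\mathcal A$.

As $\delta(W^a\theta)$ is at most linear in the $\pi$'s, the part of $\delta\pi^a$ quadratic in them has constant coefficients. The part of $\sum\delta(W_a)\pi^a$ quadratic in the $\pi$'s vanishes because the flows commute. So $\delta\omega=0$ and the independence of the $W_a$ show that these constants are zero. The coefficient of $\pi^b$ in $\delta\pi^a$ now has total derivative $\mathrm{pr}_{W_b}(W^a)\theta-W^aD^*_{W_b}\theta$, which proves the last assertion.

The derivation $\delta^2$ vanishes on $\F$ and on $\omega$. Hence
\[
L\,\delta^2\theta+\sum W_a\,\delta^2\pi^a=0,\qquad D\,\delta^2\pi^a=W^a\,\delta^2\theta .
\]
The cubic elements $\delta^2\theta$ and $\delta^2\pi^a$ are at most quadratic in the $\pi$'s. If one of them is nonzero it contains some $\theta_j$, and $D$ raises the largest such index by one. If this index is $j$ for $\delta^2\theta$, then $L\,\delta^2\theta$ contains $\theta_{j+N}$ and the $\delta^2\pi^a$ do not. Thus $\delta^2\theta=0$, and then $\delta^2\pi^a=0$.
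\end{proof}

Let $\fL$ be the space of all $\F$-linear functionals on the span of the $\theta_j$ and $\pi^a$. For $\alpha$ in this span and $f\in\F$ put
\begin{gather*}
V(f)=(\delta f)(V),\qquad \alpha(DV)=D(\alpha(V))-(D\alpha)(V),\\
\alpha([V,V'])=V(\alpha(V'))-V'(\alpha(V))-(\delta\alpha)(V,V').
\end{gather*}
Since $\delta^2=0$ and $[D,\delta]=0$, this makes $\fL$ a Lie algebra with the derivation $D$, and $[V,fV']=f[V,V']+V(f)V'$.

Let $V_j$, $Y_a$ be dual to $(-1)^j\theta_j$, $\pi^a$. Every element of $\fL$ is a possibly infinite combination of them. We have
\[
DV_j=V_{j-1}\quad(j\ge1),\qquad DV_0=-\sum W^aY_a,\qquad DY_a=0.
\]
The part of $\delta\theta_l$ containing $\pi$'s is $-\sum\pi^aD^lD^*_{W_a}\theta$. Together with Proposition~\ref{square}, this gives
\begin{gather}
[Y_a,Y_b]=0,\qquad \theta([Y_a,V_j])=(D^*_{W_a}\theta)(V_j),\label{Y1}\\
[Y_a,V_j]=\epsilon_aV_{j-k_a}+(\text{a combination of the }V_l,\ l>j-k_a)\qquad\text{for }j\ge k_a.\label{Y2}
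\end{gather}

Let $E\subset\fL$ be the common kernel of the forms $D^l\omega=\delta u^{(l)}$, $l\ge0$. It is a $D$-invariant ideal whose elements annihilate $\F$, so it is a Lie algebra over $\F$. The forms $\theta_0,\dots,\theta_{N-1},\pi^1,\dots,\pi^r$ are coordinates on $E$. Let $e$ and $z_a$ be the elements of $E$ that differ from $V_{N-1}$ and $Y_a$, respectively, by combinations of the $V_j$ with $j\ge N$. Then the $e_i=D^ie$, $0\le i\le N-1$, and the $z_a$ form a basis of $E$, and $Dz_a\in\F e$.

Integration by parts gives a symmetric bilinear form on $\fL$,
\[
Q=\sum_{i+j\le N-1}q_{ij}\,\theta_i\otimes\theta_j+\sum\eta_{ab}\,\pi^a\otimes\pi^b,\qquad q_{i,N-1-i}=(-1)^ih,
\]
such that $DQ=\theta\otimes\omega+\omega\otimes\theta$. Here $(\eta_{ab})$ is the inverse of $(\eta^{ab})$. With $z^a=\sum\eta^{ab}z_b$ we have
\begin{equation}\label{Q}
\begin{gathered}
Q(V,e)=h\,\theta(V),\qquad Q(V,z^a)=\pi^a(V),\qquad Q(e_i,z_a)=0\quad(i\le N-1),\\
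Q(e_i,e_j)=0\quad(i+j<N-1),\qquad Q(e_i,e_{N-1-i})\ne0.
\end{gathered}
\end{equation}

\begin{prop}\label{inv}
For $V\in\fL$ and $U,U'\in E$,
\[
V(Q(U,U'))=Q([V,U],U')+Q(U,[V,U']).
\]
\end{prop}

\begin{proof}
The difference of the two sides is a bilinear form $\Phi(V)$ on $E$. It is $\F$-linear in $V$ and depends on finitely many components of $V$. Since $DQ$ vanishes on $E\times E$, we have $D\Phi(V)=\Phi(DV)$ for the induced action of $D$ on bilinear forms. Now $\Phi(V_j)=0$ for large $j$, and hence for all $j$. Taking $V=V_0$ gives $\sum W^a\Phi(Y_a)=0$, while $D\Phi(Y_a)=0$. So $\sum D^i(W^a)\Phi(Y_a)=0$ for all $i$, and $\Phi(Y_a)=0$.
\end{proof}

\section{Two graded Lie algebras}

We shall filter $\fL$ and pass to a graded Lie algebra, as in Tanaka's construction of the symbol of a distribution~\cite{Tan}. The algebras that arise have a basis $X_1,\dots,X_R$, $Z_k$, where $k$ runs over a set of odd integers between 3 and $R$ and the indices are the degrees. They carry a derivation $\partial$, and
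\begin{equation}\label{rel}
\begin{gathered}
\partial X_i=X_{i+1},\qquad \partial Z_k=0,\qquad [Z_k,Z_l]=0,\qquad [Z_k,X_i]=X_{i+k},\\
[X_i,X_j]=c_{ij}X_{i+j}+(-1)^i\gamma_{i+j}Z_{i+j}.
\end{gathered}
\end{equation}
Elements of degree greater than $R$ are zero, and $\gamma_n=0$ if there is no $Z_n$. As long as the degrees involved are at most $R$, the Leibniz rules for $\partial$ and $\operatorname{ad}Z_k$ and the Jacobi identity give
\begin{gather}
c_{ij}=c_{i+1,j}+c_{i,j+1},\label{J1}\\
c_{ij}=c_{i+k,j}+c_{i,j+k},\label{J2}\\
\sum_{{\rm cyclic}\ (i,j,l)}\big(c_{ij}\,c_{i+j,l}+(-1)^i\gamma_{i+j}\big)=0.\label{J3}
\end{gather}

Let $\mu$ and $\nu$ denote the shifts of $i$ and $j$. Then \eqref{J1} and \eqref{J2} say that $\mu+\nu$ fixes the array $c$ and that $(\mu+\nu)^k-\mu^k-\nu^k$ annihilates it. This polynomial is also the basic one in the work of Sanders and Wang~\cite{SW}. It equals $3\mu\nu(\mu+\nu)$ for $k=3$ and $5\mu\nu(\mu+\nu)((\mu+\nu)^2-\mu\nu)$ for $k=5$. So \eqref{J2} becomes
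\begin{equation}\label{J35}
c_{i+1,j+1}=0\quad\text{if }k=3,\qquad\qquad c_{i+2,j+2}=c_{i+1,j+1}\quad\text{if }k=5.
\end{equation}
Let $\chi$ be the function of period~6 on $\mathbb Z$ whose values at $0,\dots,5$ are $0,1,1,0,-1,-1$.

\begin{prop}\label{graded}
Let $R\ge4$.
\begin{itemize}\itemsep=0pt
\item[$a)$] If all $\gamma_m$ vanish, then for $i,j\ge2$ we have $c_{ij}=0$ when $i+j<R$, and $c_{ij}=(-1)^i\sigma$ when $i+j=R$. Here $\sigma=0$ if $R$ is even.
\item[$b)$] Otherwise let $n$ be the least index with $\gamma_n\ne0$, and suppose that $n=3$ or $n+3\le R$. Then $n=3$ or $n=5$.
\item[$c)$] If $n=3$, then $c_{ij}=0$ for $i,j\ge2$, $i+j<R$, and $\gamma_m\ne0$ for all odd $m$ with $3\le m<R$.
\item[$d)$] If $n=5$ and $R\ge8$, then $c_{ij}=\sigma\chi(j-i)$ for $i,j\ge2$, $i+j<R$, with $\sigma\ne0$. For $3\le m<R$ we have $\gamma_m\ne0$ if and only if $m$ is prime to $6$.
\end{itemize}
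\end{prop}

\begin{proof}
Equation \eqref{J1} determines the $c_{ij}$ with $i+j=m$ from those with $i+j=m-1$, up to adding a multiple of $(-1)^i$. For even $m$, skew-symmetry removes this freedom. We may also adjoin $\partial$ to the algebra and replace $X_1$ by $X_1-s\partial$. This keeps the form of \eqref{rel} and only subtracts $s$ from the $c_{1j}$, $j\ge2$. So we assume $c_{12}=0$.

If all brackets $[X_i,X_j]$ vanish there is nothing to prove. Otherwise let $n$ denote, for the moment, the least degree of a nonzero one. Then $n$ is odd and $c_{i,n-i}=(-1)^i\sigma$. In the following degrees, as far as they do not exceed $R$, \eqref{J1} gives
\begin{align}
c_{i,n+1-i}&=(-1)^i\sigma y, &y&=\tfrac{n+1}2-i,\nonumber\\
c_{i,n+2-i}&=(-1)^i\big(\tau+\tfrac12\sigma y^2\big), &y&=\tfrac{n+2}2-i,\label{diag}\\
c_{i,n+3-i}&=(-1)^iy\big(\tau+\tfrac16\sigma(y^2-\tfrac14)\big), &y&=\tfrac{n+3}2-i,\nonumber
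\end{align}
for some $\tau$. If $n=3$, then $\gamma_3\ne0$ because $c_{12}=0$. If $5\le n<R$, then \eqref{J3} for $(2,n-2,1)$ reads $\sigma c_{n,1}+\gamma_n=0$, that is,
\[
\gamma_n=-\tfrac{n-1}2\,\sigma^2.
\]
So both $\sigma$ and $\gamma_n$ are nonzero. This proves $a)$, and shows that under the assumptions of $b)$ the two meanings of $n$ agree.

Suppose $n\ge7$ and $n+3\le R$. Equation \eqref{J3} for $(3,n-3,2)$ reads $\sigma c_{n,2}+\gamma_n=0$. Hence $c_{n,2}=c_{n,1}$, and \eqref{J1} gives first $c_{n+1,1}=0$ and then $c_{n+2,1}+c_{n+1,2}=0$. Equation \eqref{J2} with $k=n$ gives $0=c_{12}=c_{n+1,2}-c_{n+2,1}$. Thus $c_{1,n+1}=c_{1,n+2}=0$. By \eqref{diag}, the first equality means $\tau=-\sigma n^2/8$, and then
\[
c_{1,n+2}=\frac{\sigma\,n(n^2-1)}{24}\ne0.
\]
This contradiction proves $b)$.

If $n=3$, then \eqref{J35} and \eqref{J1} give $c_{ij}=0$ whenever $i+j<R$. For odd $m$ with $5\le m<R$, equation \eqref{J3} for $(1,2,m-2)$ becomes $\gamma_m=\gamma_3$.

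If $n=5$, then by \eqref{J35} the $c_{ij}$ with $i,j\ge2$, $i+j<R$ depend only on $j-i$. Since $c_{23}=\sigma$, equation \eqref{J1} gives $c_{ij}=\sigma\chi(j-i)$. Change $X_1$ again so that $c_{12}=\sigma$. By \eqref{J1} the formula then holds for all $i,j\ge1$ with $i+j<R$, and for $i+j=R$ if $R$ is even. For odd $m$ with $5\le m<R$, equation \eqref{J3} for $(1,2,m-2)$ becomes
\[
\gamma_m=-\sigma^2\big(\chi(m-5)+\chi(m-4)\chi(1-m)+\chi(3-m)^2\big).
\]
This is $-2\sigma^2$ for $m\equiv\pm1$ and $0$ for $m\equiv3\pmod 6$.
\end{proof}

The relations in $c)$ and $d)$ are modelled on the positive parts of the affine algebras $A_1^{(1)}$ and $A_2^{(2)}$. These also appear in Millionshchikov's classification of narrow graded Lie algebras~\cite{Mil}, which extends a theorem of Vergne~\cite{Ver}. We do not use that classification.

\section{Nonnegative levels}

For an integer $p$, called the {\em level}, put
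\[
T=N+p,\qquad S=N+1+2p,\qquad R=\min(T,S-2).
\]
Note that $S$ is even. We only consider levels for which
\begin{equation}\label{A1}
k_a+\bar k_a\le S\qquad\text{for all }a.
\end{equation}
In particular $S\ge6$. Such a level is {\em tight} if equality holds for some $a$. If $p$ is not tight, then \eqref{A1} holds for $p-1$, because all orders are odd.

Let $p\ge0$, and put $X_i=V_{T-i}$ for all integers $i\le T$. Give $X_i$ the weight $i^+=\max(i,1)$ and $Y_a$ the weight $k_a$. Let $\fL_n$ consist of all combinations of the vectors of weight at most $n$, with $\fL_0=0$. We call $p$ {\em admissible} if \eqref{A1} holds and
\begin{equation}\label{A2}
\text{for }i^++j^+\le R,\text{ the bracket }[X_i,X_j]\text{ has no component along }X_m\text{ with }m>i^++j^+.
\end{equation}
All large levels are admissible. Indeed, there is a $d$ such that $\delta\theta_l=D^l\delta\theta$ contains $\theta_i\theta_j$ only for $i+j\le l+d$, and then \eqref{A2} holds as soon as $T\ge d$.

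\begin{prop}\label{pi}
Let $p\ge0$ be admissible and $i^++j^+\le R$. Then $\pi^a([X_i,X_j])$ vanishes if $i+j<S-\bar k_a$. If $i+j=S-\bar k_a$, it equals $(-1)^ig_a$, where $g_a\ne0$ does not depend on $i$.
\end{prop}

\begin{proof}
Put $g_{ij}=\pi^a([X_i,X_j])$ in the region $i^++j^+\le R$. It vanishes when $i+j$ is sufficiently negative. If $(i+1,j)$ and $(i,j+1)$ lie in the region, then so does $(i,j)$, and $i^++j^+<T$. By \eqref{A2}, $\theta([X_i,X_j])=0$. Since $D\pi^a=W^a\theta$, we obtain
\[
Dg_{ij}=g_{i+1,j}+g_{i,j+1}.
\]
Suppose that $g_{ij}=0$ for $i+j<n$, where $n\le R$. Then the $g_{ij}$ with $i+j=n$ alternate in sign, and it is enough to compute one of them.

Take $j=p+1$ and $i=n-p-1$; this pair lies in the region. The element $e$ differs from $X_{p+1}$, and $z^a$ differs from $\sum\eta^{ab}Y_b$, by combinations of the $X_l$ with $l\le p$. For such $l$ we have $g_{il}=0$ by assumption and $\theta([X_i,X_l])=0$ by \eqref{A2}. Using \eqref{Q}, Proposition~\ref{inv} and \eqref{Y1}, we find
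\[
g_{i,p+1}=Q([X_i,e],z^a)=-Q(e,[X_i,z^a])=h\,(D^*_{W^a}\theta)(V_{S-n}).
\]
This is zero for $S-n>\bar k_a$ and nonzero for $S-n=\bar k_a$. The claim follows by induction on $n$.
\end{proof}

By \eqref{Y1}, \eqref{Y2}, \eqref{A1}, \eqref{A2} and Proposition~\ref{pi}, an admissible level satisfies
\[
[\fL_m,\fL_n]\subset\fL_{m+n}\qquad\text{for }m+n\le R.
\]
So $\bigoplus_{n=1}^R\fL_n/\fL_{n-1}$ is a graded Lie algebra, and $D$ induces a derivation $\partial$ of degree one. Both operations are $\F$-linear, because derivatives of coefficients contribute only terms of lower weight. The classes of $X_1,\dots,X_R$ and of $Z_{k_a}=Y_a/\epsilon_a$, $k_a\le R$, satisfy \eqref{rel}. Moreover, for $m\le R$,
\begin{equation}\label{gamma}
\gamma_m\ne0\quad\Longleftrightarrow\quad m=k_a\ \text{ and }\ S-m=k_b\ \text{ for some }a,b\text{ with }\eta^{ab}\ne0.
\end{equation}

The right-hand condition is symmetric under $m\mapsto S-m$. Hence at a tight level the least $n$ with $\gamma_n\ne0$ exists and satisfies $n\le S/2$. Since $N\ge7$, we have $S/2=T-(N-1)/2\le T-3$. If $n\ge5$, we also have $n+3\le 2n-2\le S-2$. So Proposition~\ref{graded}$b)$ applies at a tight level.

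\begin{prop}\label{down1}
If $p\ge0$ is admissible and not tight, then $c_{ij}=0$ for $i,j\ge2$, $i+j\le R$. If moreover $p\ge1$, then $p-1$ is admissible.
\end{prop}

\begin{proof}
By Proposition~\ref{graded}$a)$, only the case $i+j=R$ with $R$ odd remains. Then $R=T$ and $p\ge2$. Proposition~\ref{inv} and $Q(e,e)=0$ give
\[
h\,c_{N-1,p+1}=Q([X_{N-1},e],e)=0,
\]
so $\sigma=0$.

At the level $p-1$ every index $i$ becomes $i-1$. Consider a bracket $[X_i,X_j]$ whose new total weight $w=(i-1)^++(j-1)^+$ is at most $\min(T-1,S-4)$. We must show that it has no component along $X_m$ with $m>w+1$. For $w=T-1$ there are no such $m$. Otherwise $w+2\le R$. If $i,j\ge2$, then $i+j=w+2$, and the claim follows from \eqref{A2} and $c_{ij}=0$. In the remaining cases $i^++j^+\le w+1$, and \eqref{A2} suffices.
\end{proof}

Thus either some level $p\ge0$ is admissible and tight, or the level $0$ is admissible and not tight.

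\section{Negative levels}

Suppose that the level $0$ is admissible and not tight. We continue the descent inside $E$. Put $O_j=\langle e_0,\dots,e_j\rangle$ and $Z=\langle z_1,\dots,z_r\rangle$. At the level $0$ we have $R=N-1$, and $e_j$ is $X_{j+1}$ plus a combination of the $X_l$ with $l\le j$. The previous section gives the following four facts.
\begin{itemize}\itemsep=0pt
\item[(E1)] For $i,j\ge1$ and $i+j\le N-3$, $[e_i,e_j]\in O_{i+j}+Z$. There is an $s\in\F$ such that $[e_0,e_j]\in se_{j+1}+O_j+Z$ for $1\le j\le N-3$.
\item[(E2)] For $i+j\le N-3$, $\pi^a([e_i,e_j])$ vanishes if $i+j<N-1-\bar k_a$. It is nonzero, with alternating signs, if equality holds.
\item[(E3)] For $j+k_a\le N-2$, $[z_a,e_j]\in\epsilon_ae_{j+k_a}+O_{j+k_a-1}+Z$, and $\pi^b([z_a,e_j])=0$ if $j<N-\bar k_b$.
\item[(E4)] For $k_a+k_b\le N-1$, $[z_a,z_b]\in\fL_{k_a+k_b-1}$.
\end{itemize}
In (E1), $s$ is independent of $j$ because $D[e_0,e_j]=[e_1,e_j]+[e_0,e_{j+1}]$. For the last part of (E3), write $z_a$ as $Y_a$ plus a combination of the $X_l$ with $l\le0$, and use \eqref{Y2} and Proposition~\ref{pi}.

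We choose a new basis of $E$ according to two cases.
\begin{itemize}\itemsep=0pt
\item If $s=0$, put $f=e_0$. For $p\le0$ put $i_0=p+1$.
\item If $s\ne0$, put $z_0=e_0$ and $f=e_1-\kappa e_0$, where $\kappa$ is chosen by (E1) so that $[f,Df]\in O_2+Z$. For $p\le-1$ put $i_0=p+2$.
\end{itemize}
From now on $X_i$ denotes $D^{i-i_0}f$, for $i_0\le i\le T$. In both cases $X_i\in e_{i-p-1}+O_{i-p-2}$. The $X_i$, the $z_a$ and, in the second case, $z_0$ form a basis of $E$. Give them the weights $i$, $k_a$ and $1$; weights may now be zero or negative. Let $E_n$ be the span of the basis vectors of weight at most $n$.

We have $R=S-2<T$. A bracket of basis vectors of weights $w$, $w'$ is {\em in range} if $w$, $w'$ and $w+w'$ are at most $R$. We now call $p$ {\em admissible} if \eqref{A1} holds and every bracket in range lies in $E_{w+w'}$.

Given \eqref{A1}, most of this condition is automatic. By (E2), $z_a$ occurs in $[X_i,X_j]$ only if $i+j\ge S-\bar k_a\ge k_a$. By (E2) and (E3), $z_b$ with $b\ge1$ occurs in $[z_0,X_i]$ or $[z_a,X_i]$ only if $k_b\le i$. The highest $X$-terms of these two brackets are $sX_{i+1}$ and $\epsilon_aX_{i+k_a}$. By (E3) and (E4), a bracket of two $z$'s has weight less than the sum of their weights. So admissibility amounts to two conditions on brackets in range:
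\begin{itemize}\itemsep=0pt
\item[(B1)] $[X_i,X_j]$ has no component along $X_m$ with $m>i+j$;
\item[(B2)] no bracket of total weight at most $0$ has a component along $z_0$.
\end{itemize}
The first level, the one with $i_0=1$, is admissible by (E1). At that level $c_{12}=0$, by $s=0$ or by the choice of $\kappa$.

At an admissible level we pass to $\bigoplus_{n\le R}E_n/E_{n-1}$. Brackets in range are defined there, and the Jacobi identity and the Leibniz rule hold whenever all brackets involved are in range. Put $Z_{k_a}=z_a/\epsilon_a$, and $Z_1=z_0/s$ if $s\ne0$. Since $Dz_a$ and $Dz_0$ lie in $E_1$, the relations \eqref{rel} hold for $i,j\ge i_0$, with one exception: $[Z_k,X_{1-k}]$ may contain an additional multiple of $Z_1$. Here $c_{ij}=0$ for $i+j<i_0$ and $\gamma_m=0$ for $m\le0$. The $Z_1$-components of the $[X_i,X_{1-i}]$ alternate, as one sees by applying $\partial$ to the brackets of degree zero, and this defines $\gamma_1$.

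Consequently \eqref{J1} and \eqref{J3} remain valid, and so do \eqref{J2} and \eqref{J35} when $i+k$ and $j+k$ are at least~2. For $m\ge3$ we again have \eqref{gamma}. Proposition~\ref{graded} applies to the span of the $X_i$ with $i\ge1$ and the $Z_k$ with $k\ge3$. Finally, Proposition~\ref{inv} gives $Q([X_i,X_j],X_j)=0$, and by \eqref{Q} this implies
\begin{equation}\label{J4}
c_{ij}=0\qquad\text{if }i+2j=S.
\end{equation}

\begin{prop}\label{down2}
If $p$ is admissible and not tight, then $p-1$ is admissible.
\end{prop}

\begin{proof}
We have $\gamma_m=0$ for $m\ge3$, and $k_a\le S-5$ for all $a$. We first show that the classes of the $X_i$ commute in range.

Since $R$ is even, Proposition~\ref{graded}$a)$ gives $c_{ij}=0$ for $i,j\ge2$, and then $c_{1j}=c_{12}$ for $j\ge2$. If $i_0=1$, then $c_{12}=0$ and we are done. Let $i_0\le0$ and $k=k_1$. Equation \eqref{J1} gives $c_{0,k+2}=c_{02}-kc_{12}$, and \eqref{J2} gives $c_{0,k+2}=c_{02}$. So $c_{12}=0$. Now $c_{0j}$ is independent of $j\ge1$, and it vanishes by \eqref{J4} with $j=S/2$. Equation \eqref{J3} for $(0,1,2)$ gives $\gamma_1=0$.

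Suppose that some $c_{ij}$ with $i<j$ is nonzero, and take the largest such $i$. Then $i\le-1$, and by \eqref{J1} we have $c_{ij}=b\ne0$ for all $j>i$. Equation \eqref{J3} for $(i,0,1)$ gives $b^2=0$, a contradiction. So the classes commute, and (B1) holds at the level $p-1$.

For (B2) at the level $p-1$, we must show that $z_0$ does not occur in $[X_i,X_{1-i}]$, $[X_i,X_{2-i}]$ or $[Z_k,X_{1-k}]$, with indices taken at the level $p$. The first bracket is a combination of the $X_l$ with $l\le0$, by what was just proved. Its $D$-derivative is therefore free of $z_0$. So the $z_0$-components of the $[X_i,X_{2-i}]$ alternate in sign, and they vanish because $[X_1,X_1]=0$. Lastly, let $[Z_k,X_{1-k}]=X_1+\lambda Z_1$ in the graded algebra. Since $k+2\le R$, we may apply both sides to $X_2$. As the $X_i$ commute, the result is $0=\lambda X_3$.
\end{proof}

Since $S\ge6$ at admissible levels, the descent ends at a tight one. It remains to see that it ends quickly.

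\begin{prop}\label{bottom}
If $p$ is admissible and tight, then $i_0\ge-1$, and hence $N\le S+5$. If the least $n\ge3$ with $\gamma_n\ne0$ is $5$, then $6$ divides $S$.
\end{prop}

\begin{proof}
As in Section~5, Proposition~\ref{graded}$b)$ gives $n=3$ or $n=5$. If $i_0\le-1$, equation \eqref{J3} for $(-1,0,3)$ reads
\begin{equation}\label{key}
c_{-1,0}\,c_{-1,3}+c_{03}\,c_{3,-1}+c_{3,-1}\,c_{20}+\gamma_3=0.
\end{equation}

Let $n=3$, and suppose $i_0\le-2$. Equation \eqref{J35} for $(i,j)=(-1,0)$ and $(0,1)$ gives $c_{01}=c_{12}=0$. By Proposition~\ref{graded}$c)$ and \eqref{J1}, and since $R$ is even, $c_{ij}=0$ for all $i,j\ge0$ in range. Then \eqref{J1} gives
\[
c_{-1,j}=b,\qquad c_{-2,j}=c_{-2,0}-jb\qquad(0\le j\le R).
\]
By \eqref{key}, $b^2=-\gamma_3\ne0$. Equation \eqref{J3} for $(-2,0,j)$ gives $c_{-2,0}\,c_{-2,j}=0$ for $j=2$ and $j=4$. As $c_{-2,2}\neq c_{-2,4}$, we get $c_{-2,0}=0$. Thus $c_{-2,j}=-jb\ne0$ for $j=S/2+1\le R$, which contradicts \eqref{J4}.

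Let $n=5$. Since $\gamma_3=0$, \eqref{gamma} gives $\gamma_{S-3}=0$. By Proposition~\ref{graded}$d)$, $6$ divides $S$. Hence $S\ge12$ and $R\ge10$. Suppose $i_0\le-2$. Then \eqref{J35} is available for $i,j\ge-2$, and it gives
\[
c_{-1,0}=c_{23}=\sigma,\qquad c_{-1,3}=c_{26}=-\sigma,\qquad c_{03}=c_{25}=0,\qquad c_{02}=c_{24}=\sigma.
\]
Now \eqref{key} becomes $-2\sigma^2=0$, a contradiction.

In both cases $i_0\ge-1$. So $p\ge-3$ and $N=S-1-2p\le S+5$.
\end{proof}

\begin{proof}[Proof of $i)$ and $ii)$ in Theorem~\ref{main}]
We have found an admissible tight level $p$, and at this level $n=3$ or $n=5$. By \eqref{gamma} and Proposition~\ref{graded}, the tail contains a flow of every odd order $m$ with $3\le m<R$ if $n=3$. If $n=5$, it contains a flow of every order $m$ prime to~6 with $5\le m<R$. We have $R\ge4$ in the first case and $R\ge8$ in the second, so the orders $3$, respectively $5$ and $7$, do occur.

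If $p\ge0$, then $R\ge N-1$, and these lists include all such $m\le N-2$. Counting them gives $N\le2r+3$ or $N\le3r+5$, respectively. This is stronger than required.

If $p<0$, then $R=S-2$ and $N\le S+5$. For $n=3$ the orders $3,5,\dots,S-3$ occur, so $r\ge(S-4)/2$ and $N\le2r+9$. For $n=5$ the orders prime to~6 from $5$ to $S-5$ occur. Their number $S/3-2$ is even, so it is at most $2\lfloor r/2\rfloor$. Hence $N\le6\lfloor r/2\rfloor+11$.
\end{proof}

Since $2r+9\le6\lfloor r/2\rfloor+11$ for $r\ge1$, the upper bound in the last assertion of Theorem~\ref{main} follows as well.

\section{Trivially related operators of maximal order}

We now show that both bounds are attained. Let $P$ be a weakly nonlocal HO for a function $w(y)$, with local part and tail independent of $y$. Apply the hodograph transformation $x=w$, and then the differentiation $u=\mathrm dy/\mathrm dx$. Together they act by
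\begin{equation}\label{hod}
P\mapsto-D\,u\,P\,D,\qquad\text{where}\quad w=x,\quad D_y=\frac1uD.
\end{equation}
This raises the order by two, sends the flow $w_y$ to zero, and keeps the orders of all flows of order at least~2.

\begin{prop}\label{kdv}
For odd $N\ge11$, the HO $J_{(N,2x)}$ of \eqref{TTop} is primitive, and its tail has a basis of orders $3,5,\dots,N-8$. Thus it is irreducible and $N=2r+9$.
\end{prop}

\begin{proof}
Take the KdV pair $P_0=D_y$, $P_1=D_y^3+2wD_y+w_y$. The HO $P_j=(P_1P_0^{-1})^jP_0$ has order $2j+1$ and is weakly nonlocal \cite{EOR,MN}. Its nonlocal part is a nonzero multiple of
\[
\sum_{m+m'=2j-2}F_mD_y^{-1}F_{m'},
\]
where $m$, $m'$ are odd and positive, $F_m$ is the KdV flow of order $m$, and $F_1=w_y$. Direct substitution shows that \eqref{hod} takes $P_0$ to $-D^3$ and $P_1$ to $-H_{(5,2x)}$. Hence it takes $P_j$ to $-J_{(2j+3,2x)}$. The terms containing $F_1$ disappear from the nonlocal part, and the orders $3,5,\dots,2j-5$ remain.
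\end{proof}

\begin{prop}\label{sk}
For every even $r\ge2$ there is a primitive HO of order $3r+11$ with $r$ nonlocal terms.
\end{prop}

\begin{proof}
The Sawada--Kotera equation has the HO $P=D_y^3+4wD_y+2w_y$ and the hereditary recursion operator \cite{FO,Wang}
\[
\mathcal R=P\big(D_y^3+2wD_y+w_y+\xi D_y^{-1}+D_y^{-1}\xi\big),\qquad \xi=w_{yy}+\tfrac12w^2.
\]
Its hierarchy consists of the commuting local flows $F_{6i+1}=\mathcal R^iP(1)$ and $F_{6i+5}=\mathcal R^iP(\xi)$, where $F_m$ has order $m$. They preserve the HO's $\mathcal R^jP$ and conserve the densities with gradients $1$ and $\xi$.

Thus $F_m$ and $\xi F_m$ are total derivatives, and double integrals can be removed by the identity $D_y^{-1}g_yD_y^{-1}=gD_y^{-1}-D_y^{-1}g$. By induction on $j$, as in \cite{MN,Ser}, the HO $\mathcal R^jP$ of order $6j+3$ is weakly nonlocal with nonlocal part
\[
-\sum_{m+m'=6j}F_mD_y^{-1}F_{m'},
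\]
where $m$, $m'$ are positive and prime to~6. Since $F_1=2w_y$, its image under \eqref{hod} has order $6j+5$ and a tail with a basis of orders $5,7,11,\dots,6j-5$. So $r=2j-2$, and the image is primitive for $j\ge2$.
\end{proof}

Proposition~\ref{kdv} with $N=11$ and Proposition~\ref{sk} give an irreducible HO of order $6\lfloor r/2\rfloor+11$ with at most $r$ nonlocal terms for every $r\ge1$. This completes the proof of Theorem~\ref{main}.

\section{Discussion}

Talati and Turhan traced one high-order HO back to a third-order equation and produced nonlocal HO's by trivial composition. Theorem~\ref{main} shows that a low-order equation is present in every irreducible weakly nonlocal scalar HO of order at least~7. It has order 3 or~5, it belongs to the tail, and all other flows of the tail are its symmetries. The same two sequences of orders were found in \cite{SW} for homogeneous polynomial equations with a higher symmetry. Here they follow from the Jacobi identity of a single operator with arbitrary analytic coefficients.

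For a fixed number of nonlocal terms, irreducible operators exist only in finitely many orders. For example, a HO $L\pm WD^{-1}W$ of order at least~13 has $\ord W\le1$ and becomes local after a contact transformation and one differentiation. The operator $J_{(11,2x)}$ shows that 13 cannot be lowered. In general, for $N>6\lfloor r/2\rfloor+11$, every weakly nonlocal HO is obtained from a local one of order at most $N+2r$ by contact transformations and by passing to potentials.

We have not classified the local operators themselves, nor listed the irreducible ones. Our argument does not describe the tails of primitive operators of order at most~5, and it does not cover rational HO's in the sense of \cite{DK} that are not of the form \eqref{H} with commuting flows. We do not know whether the third- or fifth-order equation given by Theorem~\ref{main} always has an infinite hierarchy of symmetries.

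\end{document}
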